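# Exact Height Probabilities of the Abelian Sandpile on Tree-Like Lattices.

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Abelian sandpile is studied on all nonamenable lattices with finitely many types of branches. On each such lattice, all joint height probabilities are proved to be algebraic numbers lying in a single number field. Closed formulas are obtained for Husimi lattices with arbitrary vertex-transitive plaquettes, together with an exact factorization of the correlations. They correct the earlier formula for triangles with coordination number $q>4$.

## 1. Introduction.

Sandpiles were proposed by Bak, Tang and Wiesenfeld [1] as models of self-organized criticality. Dhar [2] found their Abelian structure and identified the stationary state.

The probability of the lowest height is a determinant [3], but the other heights depend on nonlocal properties of spanning trees. They have been computed on the square lattice [4, 5], on the triangular and hexagonal lattices [6], and on Sierpiński graphs [7].

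A second group of solutions concerns pseudolattices. Dhar and Majumdar [8] solved the Bethe lattice. Papoyan and Shcherbakov treated the Husimi lattice of triangles [9], and that of squares with $q=4$ [10]. Avalanches on related cactus graphs were studied in [11, 12]. All these calculations use the fact that removing one site disconnects the lattice.

Our main result, Theorem 3, needs no such sites. It covers every quasi-transitive nonamenable graph that is quasi-isometric to a tree. On such a graph, the probability of any heights on any finite set is a rational function of one finite vector of algebraic numbers. This vector is an attracting fixed point of an explicit recursion. Some hypothesis on the lattice is needed, since on the square lattice $P(1)=2(\pi-2)/\pi^3$ is transcendental.

The existence of the infinite-volume state on these graphs follows from [13, 14]; the new point is its exact determination. Recursions over partitions of a separating set were used for percolation by Špakulová [15], and an algebraicity theorem for self-avoiding walks was proved by Lehner and Lindorfer [16]. For the sandpile, the main work is to show that the relevant fixed point is isolated.

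Section **2** describes the lattices and the model. Sections **3** and **4** solve the Husimi lattices with arbitrary plaquettes, and section **5** gives their correlations. Section **6** proves the general theorem. Section **7** works out a lattice without cut sites.

## 2. Lattice and Model.

Let $G$ be an infinite connected simple graph with degrees $q_v\le q$. Fix a site $O$, and let $B_n$ be the ball of radius $n$ around it. The letter $K$ denotes constants that depend only on $G$ and on the finite set of sites being observed.

A *branch of level $n$* is a connected component $C$ of $G\setminus B_n$. Its *base* $S(C)$ is the set of sites of $B_n$ adjacent to $C$. Its bonds are those with at least one end in $C$. Two branches have the same *type* if they are isomorphic, with base mapped to base (compare [17]). We call $G$ *tree-like* under two conditions.

**i.** There are finitely many types. In particular, every base has at most $M$ sites, for some $M$.

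**ii.** $G$ is nonamenable: its simple random walk satisfies $p_t(u,v)\le K\rho^t$ for some $\rho<1$.

Condition **i** holds for every quasi-transitive graph with a quasi-isometry $\varphi$ to a tree. This is essentially known [17, 18], and the argument is short. Let $u,v\in S(C)$, where $C$ has level $n$. Take geodesics from $O$ to $u$ and to $v$, and a path from $u$ to $v$ through $C$. The images of all three pass within a bounded distance of the median of $\varphi(O),\varphi(u),\varphi(v)$. So the paths contain three sites within a bounded distance $\delta$ of each other. The third site is at distance at least $n$ from $O$, which forces $\operatorname{dist}(u,v)\le3\delta$. A branch is determined by its base and one adjacent site, so there are finitely many branches up to automorphisms.

Tree-like lattices therefore include all Cayley graphs of virtually free groups that are not virtually cyclic, and all products of a Bethe lattice with a finite connected graph. They also include the general *Husimi lattices*. To build one, take finite connected vertex-transitive *plaquettes* $\Gamma_0,\dots,\Gamma_\gamma$ of degrees $d_j\ge1$, with $\gamma\geq1$. Glue copies of them at sites, so that each site lies in one copy of each $\Gamma_j$ and every cycle lies within a plaquette. We exclude the line, which arises from two single bonds.

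For a finite set $V$ of sites, merge all other sites into a sink $s$. The stable heights are $z_v\in\{1,\dots,q_v\}$, and a site with more than $q_v$ grains sends one grain along each bond. By [2], the stationary law $P_V$ is uniform on the *allowed* configurations. These are the configurations for which no nonempty $F\subset V$ satisfies $z_v\le\deg_F(v)$ for all $v\in F$.

Their number is $\det\Delta_V$, where $\Delta_V$ is the toppling matrix. We put $\mathcal G_V=\Delta_V^{-1}$. As $V$ grows, $\mathcal G_V$ increases to the Green function $\mathcal G$, which is finite by **ii**.

We use the bond-by-bond form [19] of the burning bijection [3]. Initially only $s$ is burnt. At each step we test an untested bond from a burnt vertex to an unburnt site, chosen by any fixed rule that depends only on the earlier tests. A site $v$ burns at its $(q_v+1-z_v)$th test, and the bond then tested becomes its *arrow*.

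If the process gets stuck, the unburnt set is forbidden. If it finishes, the first site of any $F$ to burn has $z_v>\deg_F(v)$. So exactly the allowed configurations burn, and their arrows form a spanning tree. Conversely, given a tree, run the same rule, burn each site when its arrow is tested, and read off $z_v$ from the number of tests. The two maps are mutually inverse.

Fix a finite set $Q$. For a site $w$, let $r(w)$ be the first vertex of $Q\cup\{s\}$ on the tree path from $w$ to $s$. The *$Q$-pattern* of a tree consists of the arrows of $Q$ and the values $r(w)$ at the neighbours of $Q$. The next lemma refines the two-phase burning of [4, 13].

**Lemma 1.** *Let $V$ contain $Q$ and its neighbours. Under $P_V$, the heights $z_Q$ are distributed as a function of the $Q$-pattern of a uniform spanning tree. The function does not depend on $V$.*

*Proof.* Test a bond leading into $Q$ only when no other bond is available, and then take the first one in a fixed order. At each such moment, a site $w\notin Q$ is burnt exactly when $r(w)$ is burnt. The pattern therefore determines which bond into $Q$ is tested next, and whether its endpoint burns. ∎

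Now single out a site $a$, and let $\zeta$ denote the heights on $V\setminus a$. Burn as much as possible without burning $a$, and let $L(\zeta)$ count the neighbours of $a$ left unburnt. The full configuration is allowed exactly when $\zeta$ is allowed on $V\setminus a$ and $z_a>L(\zeta)$. Since $\det\Delta_{V\setminus a}/\det\Delta_V=\mathcal G_V(a,a)$, we obtain a form of Priezzhev's decomposition [4]:

$$P_V(z_a=i,\ \zeta)=\mathcal G_V(a,a)\,P_{V\setminus a}(\zeta)\,\mathbf 1\{L(\zeta)<i\}.\tag{2.1}$$

Summation gives

$$\mathcal G_V(a,a)^{-1}=q_a-E_{V\setminus a}L.\tag{2.2}$$

To find the law of $L$, apply the bijection on $V\setminus a$, testing bonds from $a$ only when no others are available. This shows that $L$ is distributed as the number of neighbours of $a$ joined to $a$ in a uniform two-component spanning forest separating $a$ from $s$.

Standard facts on spanning trees and electrical networks are taken from [20]. In particular, merging two vertices multiplies the number of spanning trees by the effective resistance between them (Kirchhoff's formula).

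## 3. Recursion relations.

Consider a Husimi lattice. Let $V_n$ consist of the sites reached from $O$ through at most $n$ plaquettes. Removing $O$ splits $V_n$ into $\gamma+1$ pieces, so $L=L_0+\dots+L_\gamma$ with independent terms.

Each site $v\ne O$ of the plaquette $\Gamma_j$ at $O$ carries a subgraph formed by its other plaquettes and everything beyond them. A forest in this subgraph either joins $v$ to $s$ or does not. By Kirchhoff's formula, the ratio of the two counts is the effective conductance $\lambda_j^{(n)}$ from $v$ to $s$ in the subgraph. So the subgraph can be replaced by one bond of that weight.

Let $Y$ be the set of sites of $\Gamma_j$ joined to $O$. It carries a spanning tree, and its complement carries a rooted forest with weight $\lambda=\lambda_j^{(n)}$ per root. By the matrix-tree theorem, the generating function of $L_j$ is

$$A_j(u,\lambda)=\frac{W_j(u,\lambda)}{W_j(1,\lambda)},\qquad W_j(u,\lambda)=\sum_{Y\ni O}\tau(Y)\,\det(\lambda I+\Lambda_{\Gamma_j\setminus Y})\,u^{\deg_Y(O)}.\tag{3.1}$$

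Here $\tau(Y)$ counts the spanning trees of the graph induced on $Y$, and $\Lambda_{\Gamma_j\setminus Y}$ is the Laplacian of the graph induced on the complement.

Applied to the $j$th piece alone, (2.2) shows that its conductance from $O$ to $s$ is

$$c_j(\lambda)=d_j-\partial_uA_j(1,\lambda).$$

Conductances in parallel add, and hence

$$\lambda_j^{(n+1)}=\sum_{k\ne j}c_k\big(\lambda_k^{(n)}\big),\qquad \lambda_j^{(1)}=\sum_{k\ne j}d_k.\tag{3.2}$$

Each $c_k$ is continuous, increasing and at most $d_k$. The sequence therefore decreases to the largest nonnegative solution of

$$\lambda_j=\sum_{k\ne j}c_k(\lambda_k),\qquad j=0,\dots,\gamma.\tag{3.3}$$

## 4. Distribution of height probabilities.

We insert (3.1) into (2.1) and (2.2) and let $n\to\infty$. Section **6** shows that the limit does not depend on the choice of the sets $V_n$. Below, $[u^k]$ extracts a Taylor coefficient.

**Theorem 1.** *On every Husimi lattice, with $\lambda_j$ the largest solution of (3.3),*

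$$P(i)=\frac{1}{\sum_jc_j(\lambda_j)}\;[u^{i-1}]\,\frac{\prod_{j=0}^{\gamma}A_j(u,\lambda_j)}{1-u},\qquad 1\le i\le q.\tag{4.1}$$

Suppose first that every plaquette is the complete graph on $r+1$ sites, so that $q=r(\gamma+1)$. Cayley's formula turns (3.1) into

$$A^{(r)}(u,\lambda)=\sum_{k=0}^r\binom rk\frac{(k+1)^{k-1}\,\lambda(\lambda+r-k)^{r-k-1}}{(\lambda+1)(\lambda+r+1)^{r-1}}\,u^k .$$

When $O$ has potential $1$, the other $r$ sites have potential $1/(1+\lambda)$. Thus $c=r\lambda/(1+\lambda)$, and (3.3) gives $\lambda=\gamma r-1$. All the probabilities are rational:

$$P(i)=\frac{\gamma}{(\gamma+1)(\gamma r-1)}\;[u^{i-1}]\,\frac{A^{(r)}(u,\gamma r-1)^{\gamma+1}}{1-u}.\tag{4.2}$$

The case $r=1$ is the Bethe lattice [8]. For triangles,

$$A^{(2)}(u,2\gamma-1)=\frac{(4\gamma^2-1)+2(2\gamma-1)u+3u^2}{4\gamma(\gamma+1)}.\tag{4.3}$$

At $\gamma=1$ we recover the values $(9,21,43,55)/128$ of [9]. At $\gamma=2$ we find

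$$\big(P(1),\dots,P(6)\big)=\frac{(125,\,275,\,410,\,478,\,505,\,511)}{2304},$$

whereas the general formula in the arXiv text of [9] gives $P(1)=5/144$. With $X=1/\lambda$, the polynomial (4.3) is proportional to $(1+2X)+2Xu+3X^2u^2$. The weights in that formula correspond to $3X$ in place of $3X^2$, and the two agree only for $q=4$.

Next let every plaquette be a polygon with $m$ sites. Define $U_0=1$, $U_1=\lambda+2$ and $U_{k+1}=(\lambda+2)U_k-U_{k-1}$. Tridiagonal determinants give $W(1,\lambda)=U_{m-1}$ and $W(0,\lambda)=\lambda U_{m-2}$. A neighbour of $O$ is joined to $O$ with probability equal to its potential, $(U_{m-2}+1)/U_{m-1}$. These three facts determine the quadratic $W$:

$$W=\lambda U_{m-2}+2(U_{m-2}-U_{m-3}-1)u+(U_{m-3}+2)u^2,\qquad \lambda=2\gamma\Big(1-\frac{U_{m-2}+1}{U_{m-1}}\Big).$$

For $m=4$ and $\gamma=1$ we get $\lambda=\sqrt5-1$ and $P(1)=5(\sqrt5-2)/16$, in agreement with [10].

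## 5. Correlations across cut sites.

Let $f$ and $g$ be functions of the heights on two subsets of $V$ that avoid the sites $a,b\in V$. We allow $a=b$. Assume that every path from the support of $f$ to $b$, or to the support of $g$, passes through $a$. Assume the same with $(f,a)$ and $(g,b)$ interchanged. Write $E=E_V$ and $E^a=E_{V\setminus a}$.

**Theorem 2.** *Under these assumptions,*

$$\operatorname{Cov}(f,g)=-(Ef-E^af)(Eg-E^bg)\,\frac{\mathcal G_V(a,b)^2}{\mathcal G_V(a,a)\,\mathcal G_V(b,b)}.\tag{5.1}$$

*Proof.* By (2.1) and (2.2), the heights off $a$ have density $1-\mathcal G_V(a,a)(L-E^aL)$ with respect to $P_{V\setminus a}$. Under $P_{V\setminus a}$, the components of $V\setminus a$ are independent. Write $L=L'+L''$, where $L'$ comes from the components that meet the support of $f$. Then

$$Ef-E^af=-\mathcal G_V(a,a)\,\alpha,\qquad \alpha=\operatorname{Cov}^a(f,L').\tag{5.2}$$

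Apply the same density formula at $b$ to $f$, $g$ and $fg$. Independence under $E^b$ gives

$$Efg=E^bf\,E^bg+(Ef-E^bf)E^bg+(Eg-E^bg)E^bf.$$

Hence $\operatorname{Cov}(f,g)=-(Ef-E^bf)(Eg-E^bg)$, which settles the case $a=b$.

If $a\ne b$, removing $b$ changes neither $\alpha$ nor $E^af$. So (5.2) on $V\setminus b$ reads $E^bf-E^af=-\mathcal G_{V\setminus b}(a,a)\,\alpha$. Subtract this from (5.2) and use

$$\mathcal G_{V\setminus b}(a,a)=\mathcal G_V(a,a)-\mathcal G_V(a,b)^2/\mathcal G_V(b,b).$$

This expresses $Ef-E^bf$ through $Ef-E^af$ and yields (5.1). ∎

For complete plaquettes, $\mathcal G$ falls by the factor $1+\lambda=\gamma r$ across each plaquette. Let $x,y$ be at distance $n\ge2$, and let $a,b$ be their neighbours on the geodesic between them. Removing $a$ multiplies $\mathcal G(x,x)$ by $1-(\gamma r)^{-2}$. It also replaces one plaquette at $x$ by a complete graph on $r$ sites, with parameter $\lambda+1$. With $A=A^{(r)}(u,\gamma r-1)$, we obtain

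$$P(z_x=i,\,z_y=j)=P(i)P(j)-\delta_i\delta_j\,(\gamma r)^{-2(n-2)},$$

$$\delta_i=\frac{\gamma}{(\gamma+1)(\gamma r-1)}\,[u^{i-1}]\,\frac{A^\gamma\big(A-(1-(\gamma r)^{-2})A^{(r-1)}(u,\gamma r)\big)}{1-u}.$$

For triangles with $q=4$, this gives $(\delta_1,\dots,\delta_4)=(-3,-5,1,7)/128$.

## 6. Generalization to an arbitrary tree-like lattice.

A base may now contain many sites, and we keep one weight for each way of connecting them. Before setting up the recursion, we bound the influence of a distant branch on a pattern.

A *network* $H$ is a finite set $V$ of sites with a set of *cut* bonds, which includes all bonds leaving $V$. A cut bond is replaced by a bond to $s$ from each of its ends in $V$. The walk on $H$ is thus the walk on $G$, killed when it uses a cut bond.

Let $D$ be a branch with $S(D)\subset V$, and let $\sigma$ be a partition of $S(D)\cup\{s\}$. We form $H^{D,\sigma}$ by deleting the sites and bonds of $D$ and merging each block of $\sigma$ into one vertex.

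**Lemma 2.** *Fix a finite set $Q$. To the branches $D$ of each sufficiently large level $n$ one can assign numbers $\varepsilon(D)$ with*

$$\sum_{D\text{ of level }n}\varepsilon(D)\le Kn^2\rho^{n/2}\tag{6.1}$$

*and the following property. Let $H$ contain $Q\cup S(D)$, and let $H'$ be either*

*(a) a network that agrees with $H$ except on the sites and bonds of $D$; or*

*(b) $H^{D,\sigma}$, provided each site of $S(D)$ is joined to $s$ in $H$ by at most $n$ bonds not belonging to $D$.*

*Then the laws of the $Q$-pattern of the uniform spanning tree in $H$ and in $H'$ differ by at most $\varepsilon(D)$ in total variation.*

*Proof.* We use Wilson's cycle-popping theorem [20]. Give each vertex other than $s$ a stack of independent uniform outgoing bonds, and pop cycles of top bonds until none remain. The result is a uniform spanning tree and does not depend on the order of popping. For every $u$, the tree path from $u$ is the loop erasure of the walk from $u$ that reads the stacks.

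Use the same stacks in $H$ and $H'$ outside $D\cup S(D)$. Let $Q^+$ consist of $Q$ and its neighbours. Let $D'$ be the branch of level $\lfloor n/2\rfloor$ containing $D$, and take $n$ so large that $Q^+$ avoids $D'\cup S(D')$.

The two walks from a site $u\in Q^+\cap V$ coincide until the first time $T$ at which they reach $S(D)$. Call $u$ *bad* if they reach $S(D)$ and one of the following occurs:

1. Before time $T$, the walk visits $S(D')$ and later visits $Q$.
2. After time $T$, one of the two walks visits $S(D')$.

Suppose that $u$ is not bad. If $S(D)$ is never reached, the two tree paths are equal. Otherwise, consider the common loop erasure at time $T$. Its sites up to its last site in $Q$ were visited before $S(D')$, so they lie outside $D'$. After time $T$, both walks stay in $D'$ until they are absorbed. They can neither erase this initial segment nor add a site of $Q$. So both tree paths contain the same sites of $Q$, in the same order and with the same arrows. The two patterns therefore agree if no site is bad.

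Let $h(D)$ be the largest probability that the walk on $G$, started in $Q^+$, reaches $S(D)$. By **ii**, the walk on $G$ or on any network goes from $v$ to $w$ with probability at most $K\rho^{\operatorname{dist}(v,w)}$. Bases have at most $M$ sites. By the strong Markov property, event 1 has probability at most $K\rho^{n/2}h(D)$. The same bound holds for event 2 in a network.

In $H^{D,\sigma}$, the expected number of visits to a vertex is at most its degree times its resistance to $s$. For the vertices coming from $S(D)$, this is at most $Mqn$. After each such visit, the walk reaches $S(D')$ before returning to $S(D)$ with probability at most $K\rho^{n/2}$. So event 2 has probability at most $Kn\rho^{n/2}h(D)$.

We may thus take $\varepsilon(D)=Kn\rho^{n/2}h(D)$. Each site lies in at most $q$ bases, and $|B_n|\le q^{n+1}$. Hence

$$\sum_Dh(D)\le q\sum_{u\in Q^+}\sum_{t\ge0}p_t(u,B_n)\le K\sum_{t\ge0}\min(1,Kq^{n+1}\rho^t)\le Kn,$$

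which proves (6.1). ∎

We turn to the recursion. Let $C$ be a branch of level $k\ge1$ with base $S$. Keep the sites of $C$ within distance $m$ of $S$, and merge the others into $s$. A *forest of $C$* is an acyclic set of its bonds that joins every kept site to $S\cup\{s\}$. It induces a partition $\pi$ of $S\cup\{s\}$.

Let $Z_m(C,\pi)$ count these forests. Write $0$ for the partition into singletons, and set

$$X_m(C,\pi)=Z_m(C,\pi)/Z_m(C,0).$$

Choose one representative of each type occurring at a level $k\geq1$, and identify each branch with its representative by a fixed isomorphism. The ratios with $\pi\neq0$ then form a vector $X_m$ of fixed finite dimension.

Let $C_1,\dots,C_p$ be the branches of level $k+1$ inside $C$. A forest of $C$ consists of forests of the $C_i$ and a subset of the finitely many remaining bonds. Whether these pieces form a forest, and which partition results, depends on the $C_i$ only through their partitions. Therefore

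$$Z_{m+1}(C,\pi)=\sum_{\sigma_1,\dots,\sigma_p}N(\pi;\sigma_1,\dots,\sigma_p)\prod_{i=1}^pZ_m(C_i,\sigma_i),\tag{6.2}$$

where $N$ counts the admissible subsets of the remaining bonds. Dividing by the equation for $\pi=0$ gives

$$X_{m+1}=\Phi(X_m).\tag{6.3}$$

The components of $\Phi$ are ratios of polynomials with nonnegative integer coefficients. Joining each site of $C$ adjacent to $S$ directly to $S$ shows that $N(0;0,\dots,0)\ge1$. So the denominators are at least $1$ on nonnegative vectors.

Convergence of (6.3) would not by itself make the limit algebraic, because the fixed points could form a continuum. The next lemma excludes this.

**Lemma 3.** *The vectors $X_m$ converge to a fixed point $X^*$ of $\Phi$. All eigenvalues of the Jacobian matrix $\Phi'(X^*)$ have modulus less than $1$.*

*Proof.* Fix a representative $C$ of level $k$ with base $S$. Let $H_m$ be the network on $S$ and the kept sites of $C$, in which all bonds at $S$ not belonging to $C$ are also cut. Each $v\in S$ has $\nu_v\ge1$ of these *outer* bonds, since $k\ge1$.

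Deleting the outer bonds from a spanning tree of $H_m$ leaves a forest of $C$. A forest with partition $\pi$ arises from exactly

$$\omega(\pi)=\prod_{\substack{I\in\pi\\ s\notin I}}\ \sum_{v\in I}\nu_v$$

trees. If $\Pr$ denotes the law of the partition under the uniform spanning tree, then

$$X_m(C,\pi)=\frac{\omega(0)\Pr(\pi)}{\omega(\pi)\Pr(0)}.\tag{6.4}$$

The partition is a function of the $S$-pattern. Indeed, it is generated by linking each $v\in S$ whose arrow is not outer to $r(w)$, where $w$ is the head of that arrow. Also $\Pr(0)\ge q^{-M}$, because outer bonds on top of all the stacks of $S$ are never popped. Formula (6.4) and both observations remain valid when a deeper branch is replaced by a partition.

The networks $H_m$ and $H_{m'}$ with $m'>m$ differ only in branches of level $k+m$. Change these branches one at a time. Lemma 2(a) and (6.4) show that $X_m$ is a Cauchy sequence. Its limit $X^*$ is fixed by $\Phi$.

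Now iterate (6.2) $j$ times, and put $n=k+j$. The $(C,\pi)$ component of the iterate $\Phi^j$ has the form $Z(\pi)/Z(0)$. Here $Z$ is multilinear in the weight vectors $y_D$ of the branches $D\subset C$ of level $n$. Each $y_D$ is a copy of the input belonging to the type of $D$, with $y_D(0)=1$.

Treat the $y_D$ as independent variables and evaluate at the input $X_m$. Let $Z^{D,\sigma}(\pi)$ be the coefficient of $y_D(\sigma)$ in $Z(\pi)$. Up to a factor independent of $\pi$ and $\sigma$, it counts the forests of the truncated branch $C$ with $D$ replaced by $\sigma$. We have

$$\frac{\partial}{\partial y_D(\sigma)}\frac{Z(\pi)}{Z(0)}=\frac{Z^{D,\sigma}(0)}{Z(0)}\left(\frac{Z^{D,\sigma}(\pi)}{Z^{D,\sigma}(0)}-\frac{Z(\pi)}{Z(0)}\right).\tag{6.5}$$

The bracket compares (6.4) in $H_{j+m}^{D,\sigma}$ and in $H_{j+m}$. Each site of $S(D)$ reaches $s$ in at most $n$ steps, by a geodesic to $S$ followed by an outer bond. Lemma 2(b) therefore bounds the bracket by $K\varepsilon(D)$.

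For the prefactor, note that $Z(0)\ge Z^{D,0}(0)$. The quantities $Z^{D,\sigma}(0)$ are proportional to numbers of spanning trees, with $S$ merged into $s$. Passing from $0$ to $\sigma$ takes at most $M$ mergers. By Kirchhoff's formula, each merger multiplies the count by an effective resistance, which is at most $2n$. So the prefactor is at most $(2n)^M$.

Sum (6.5) over $D$ and $\sigma$ and use (6.1). Every entry in the $(C,\pi)$ row of $(\Phi^j)'(X_m)$ is at most $Kn^{M+2}\rho^{n/2}$ in modulus, uniformly in $m$. Letting $m\to\infty$ gives the same bound for $(\Phi^j)'(X^*)=\Phi'(X^*)^j$. These powers tend to zero as $j\to\infty$, which proves the lemma. ∎

We can now state the main result.

**Theorem 3.** *Let $G$ be tree-like.*

*(a) For every finite $Q$ and all heights $\xi$ on $Q$, the probability $P_V(z_Q=\xi)$ has a limit $P(z_Q=\xi)$ as $V$ exhausts $G$. For large $n$, the error is at most $Kn^2\rho^{n/2}$ whenever $V\supset B_n$.*

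*(b) The coordinates of $X^*$ are algebraic numbers. Every probability $P(z_Q=\xi)$ belongs to the number field $\mathbb Q(X^*)$, and is given by the finite formula (6.6) below.*

*Proof.* Two finite sets containing $B_n$ differ only inside branches of level $n$. Changing these one at a time and applying Lemmas 1 and 2(a) proves (a).

Clear denominators in $X=\Phi(X)$. This gives a square system $\Psi(X)=0$ of polynomials with integer coefficients. Its Jacobian at $X^*$ is a positive diagonal matrix times $I-\Phi'(X^*)$, and is invertible by Lemma 3.

If $\mathbb Q(X^*)$ were transcendental over $\mathbb Q$, it would admit a nonzero derivation $\partial$. Applying it to $\Psi(X^*)=0$ gives $\Psi'(X^*)\,\partial X^*=0$. Then $\partial X^*=0$, so $\partial=0$, a contradiction. Thus $\mathbb Q(X^*)$ is a number field.

Choose $k\geq1$ with $Q\subset B_{k-1}$, and take $V=B_{k+m}$. A spanning tree consists of some bonds inside $B_k$ and a forest in each branch of level $k$. Those branches and their bases contain no site of $Q$. So the bonds inside $B_k$ and the partitions of the forests determine both whether the union is a tree and its $Q$-pattern. By Lemma 1,

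$$P_V(z_Q=\xi)=R_\xi(X_m)/R(X_m),$$

where $R_\xi$ and $R$ are polynomials independent of $m$. Their coefficients count the admissible sets of bonds inside $B_k$, with $R_\xi$ restricted to the patterns that give $\xi$.

Finally, $R(X_m)=\det\Delta_V/\det\Delta_{V\setminus B_k}$. Removing the sites of $B_k$ one at a time shows that this is at least $\prod_{v\in B_k}\mathcal G(v,v)^{-1}>0$. We may therefore pass to the limit:

$$P(z_Q=\xi)=\frac{R_\xi(X^*)}{R(X^*)}.\tag{6.6}$$

This proves (b). ∎

## 7. A lattice without cut sites.

Take two copies of the Bethe lattice of degree $3$, and join each site $w$ to its copy $w'$. This lattice has $q=4$ and no cut sites.

Let $w$ be one of the three neighbours of $O$ in its own copy. The part of the lattice beyond $w,w'$, including the bond $ww'$, is a network with three terminals $w,w',s$. For three terminals, the normalized forest weights depend only on the electrical response (see also [21]). To see this, add arbitrary conductances between the terminals, and count spanning trees both by partitions and by a Schur complement.

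We may therefore replace this part by a triangle, with conductance $\lambda_+$ from each of $w,w'$ to $s$ and conductance $\kappa$ between $w$ and $w'$. Put $\lambda_-=\lambda_++2\kappa$. For symmetric and antisymmetric potentials, the responses decrease, as in (3.2), to the largest solutions of

$$\lambda_+=\frac{2\lambda_+}{1+\lambda_+},\qquad \lambda_-=2+\frac{2\lambda_-}{1+\lambda_-}.$$

Hence $\lambda_+=1$ and $\kappa=(1+\sqrt{17})/4$.

An *arm* consists of such a triangle and the bonds $Ow$, $O'w'$. In a two-component forest separating $O$ from $s$, each of the three arms is in one of the following states.

- It joins no two of $O,O',s$. The weights for $w$ attached to $O$, $O'$ and $s$ are $2+\kappa$, $\kappa$ and $2+2\kappa$.
- It joins $O$ to $O'$. The weight is $\kappa$, and $w$ is attached to $O$.
- It joins $O'$ to $s$. The weight is $1$ if $w$ is attached to $O$, and $1+2\kappa$ otherwise.

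The site $O'$ is joined to $O$ or to $s$ by exactly one arm or by the bond $OO'$. Put $\alpha=2(1+\kappa)(1+u)$ and $\beta=2+3\kappa+(2+\kappa)u$. The generating function of $L$ is then proportional to

$$u\,\alpha^2(\alpha+3\kappa u)+3(1+2\kappa+u)\,\beta^2 .$$

Since $2\kappa^2=\kappa+2$, its coefficients of $u^0,\dots,u^3$ are

$$138+177\kappa,\qquad 231+\tfrac{587}{2}\kappa,\qquad 222+291\kappa,\qquad 183+\tfrac{459}{2}\kappa .$$

By (2.1), the height probabilities are proportional to the partial sums of these numbers. Normalizing gives

$$P(1)=\frac{23-\sqrt{17}}{256},\qquad P(2)=\frac{201\sqrt{17}-527}{1536},$$

$$P(3)=\frac{1711-297\sqrt{17}}{1536},\qquad P(4)=\frac{107+51\sqrt{17}}{768}.$$

We have shown that one algebraic fixed point determines all joint height probabilities on a tree-like lattice, and have evaluated the single-site probabilities on all Husimi lattices. Two questions remain open here. One is whether the decay like $\mathcal G^2$ in (5.1) persists without cut sites. The other is whether the avalanche size has an algebraic generating function.
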